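\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\scb}{\mathscr{B}}
\newcommand{\scc}{\mathscr{C}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\oY}{{\overline Y}}
\newcommand{\oK}{{\overline K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
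\newcommand{\bV}{\mathbf{V}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{[#1]}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Restriction in arbitrary rank]{Restriction of stable sheaves of
arbitrary rank to a general hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable bundles on $\p^3$ whose restriction to a general plane is not stable
are known in rank 2 (Barth) and in rank 3 (Schneider, Ein--Hartshorne--Vogelaar,
Coand\u{a}). We prove a restriction theorem for hyperplanes that holds in every
rank, on every smooth projective variety of dimension at least 3 in
characteristic 0. A stable reflexive sheaf remains stable on a general
hyperplane section unless it has a subquotient $Q$, of nearly the same slope,
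with two non-commuting morphisms $Q \ra Q(C)$. The constant $C$ depends on the
variety and on the rank, but not on the Chern classes. We also give a necessary
and sufficient condition for the loss of semistability. Both results rest on a
lifting theorem: the global sections of the general hyperplane section of a
reflexive sheaf come from a subsheaf that belongs to a bounded family.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic 0. Restriction
theorems for stable sheaves are of two kinds. Those of the first kind hold in
any rank but require hypersurfaces of large degree. This degree is unspecified
in the theorem of Mehta and Ramanathan \cite{mr}, depends on the rank in
Flenner's theorem on semistability \cite{fl}, and depends on the discriminant in
the theorems of Bogomolov \cite{bo} and Langer \cite{lan}. Those of the second
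kind concern hyperplanes, which is what one needs for bounding cohomology and
Chern classes, but they require the rank to be small. Maruyama \cite{ma1}
treated semistable sheaves of rank $< n$ on $\p^n$, and Schneider \cite{sch}
stable rank 3 bundles with $c_1 = -1$ or $-2$. For $c_1 = 0$ one has the
following result, in which $\mathcal{N}$ stands for a nullcorrelation bundle.

\begin{theorem}\label{T:known}
\emph{(Barth \cite{ba}, Ein--Hartshorne--Vogelaar \cite{ehv})}\quad
Let $E$ be a stable vector bundle of rank $2$ or $3$ on $\p^3$, with $c_1 = 0$,
whose restriction to a general plane is not stable. In rank $2$,
$E \simeq \mathcal{N}$. In rank $3$, either $c_2 \leq 3$, or
$E \simeq S^2\mathcal{N}$, or one of $E$, $E^\vee$ contains $\Omega_{\p^3}(1)$.
\end{theorem}

The exceptions with $c_2 = 3$ were determined by Coand\u{a} \cite{co}, who found
more of them than had been conjectured. His list suggests that an explicit
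classification in higher rank is out of reach. One can still ask what it is that
makes a stable sheaf an exception. The purpose of this paper is to answer that
question in every rank, up to constants that do not depend on the Chern classes.

Throughout, $X \subseteq \p^N$ is a smooth connected projective variety of
dimension $n \geq 3$ and degree $\delta$, and stability means slope stability.
The \emph{defect} of a subsheaf $F$ of a torsion free sheaf $E$ is the number
$(\rk F)\,\mu(E) - \deg F$. Thus $E$ is stable when all its subsheaves $F$ with
$0 < \rk F < \rk E$ have positive defect. Two morphisms
$\phi,\psi \colon Q \ra Q(C)$ are said to \emph{commute} if they give the same
morphism $Q \ra Q(2C)$ when composed in either order. Here is the main result.

\begin{theorem}\label{T:main}
For all integers $r \geq 1$ and $t \geq 0$ there is an integer $C = C(X,r,t)$
such that every semistable reflexive sheaf $E$ of rank $r$ on $X$ has at least
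one of the following two properties.
\begin{enumerate}
\item[(1)] For the general hyperplane $H$, every saturated subsheaf of $E_H$ of
defect $\leq t$ is the restriction of a saturated subsheaf of $E$. In
particular, if $E$ is stable then $E_H$ is stable.
\item[(2)] There are saturated subsheaves $E' \subset E'' \subseteq E$, both of
defect $\leq C$, such that $Q := (E''/E')^{\vee\vee}$ admits two morphisms
$Q \ra Q(C)$ that do not commute.
\end{enumerate}
\end{theorem}

The typical sheaf $Q$ as in (2) is a tensor product $S \otimes B$, where $B$ has
rank at least 2 and lies in a bounded family, possibly modified along a
hypersurface of bounded degree. Thm.~\ref{T:structure} gives a more precise
description. In Thm.~\ref{T:known} the factor $S$ has rank 1. From rank 4 on it
can have higher rank and arbitrarily large discriminant, so there are exceptions
that contain no non-zero member of a given bounded family
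(Remark~\ref{R:tensor}).

For semistability we obtain an exact criterion. We put
$\Omega := \Omega_{\p^N}(1)\vert_X$ and write $\ext{\rho}E$ for the double dual
of the $\rho$th exterior power of $E$.

\begin{theorem}\label{T:semistable}
For every $r$ there is an integer $e_1 = e_1(X,r)$ with the following property.
Let $E$ be a semistable reflexive sheaf of rank $r$ on $X$. Its restriction to a
general hyperplane fails to be semistable if and only if there is a non-zero
morphism
\[
A \otimes S^e\Omega \lra \ext{\rho}E\, ,
\]
where $0 < \rho < r$, $1 \leq e \leq e_1$, and $A$ is a line bundle with
$\deg A > \rho\,\mu(E)$. If this happens, then $E$ has a subsheaf $F$ with
$0 < \rk F < r$ and of defect $< e_1\delta$.
\end{theorem}

It follows that a sheaf which is stable with a margin depending only on its rank
behaves well on hyperplanes.

\begin{corollary}\label{C:margin}
For every $r$ there is an integer $C = C(X,r)$ with the following property. Let
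$E$ be a reflexive sheaf of rank $r$ on $X$ whose subsheaves $F$ with
$0 < \rk F < r$ all have defect $> C$. Then $E_H$ is semistable for the general
hyperplane $H$. It is stable in each of the following cases:
\begin{enumerate}
\item[(i)] any two morphisms $E \ra E(C)$ commute;
\item[(ii)] $r$ and $\deg E$ are coprime;
\item[(iii)] $X = \p^N$ and $r$ is a prime number.
\end{enumerate}
\end{corollary}

These results are deduced from the next theorem, which can be viewed as an
analogue, for sheaves of any rank, of Laudal's generalized trisecant lemma
\cite{lau}.

\begin{theorem}\label{T:lifting}
For all integers $r \geq 1$ and $m \geq 0$ there is a bounded family $\scb$ of
reflexive sheaves on $X$ with the following property. Every reflexive sheaf $E$
with $\rk E \leq r$ and $\mu_{\max}(E) \leq m$ has a subsheaf $B \in \scb$ such
that $\tH^0(B_H) = \tH^0(E_H)$ for the general hyperplane $H$.
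\end{theorem}

The idea of the proof is to differentiate the sections of $E_H$ repeatedly with
respect to $H$. The derivatives generate an increasing chain of subsheaves of
$E_H$. We do not saturate these subsheaves, so they remain in bounded families
however large $c_2(E)$ may be. After a bounded number of steps the chain becomes
stationary in codimension 1, and its reflexive hull descends to a subsheaf $B$
of $E$. Since $n \geq 3$, the sheaf $B_H$ determines enough of the Hilbert
polynomial of $B$ for Maruyama's boundedness theorem to apply. This is done in
Section~\ref{S:sections}, and Thm.~\ref{T:semistable} follows in
Section~\ref{S:semistable}. In Section~\ref{S:stable} we form an abelian
category out of sequences of sheaves with bounded slopes, in which
modifications along hypersurfaces of bounded degree become isomorphisms. There
Thm.~\ref{T:lifting} says that restriction to a hyperplane changes the spaces of
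morphisms only by an extension of scalars, and Thm.~\ref{T:main} is obtained
from the Jordan--H\"older theorem.

Several ingredients are borrowed. Differentiation along the incidence variety
is the method of the Grauert--M\"ulich--Spindler theorem \cite{sp} and of
\cite{ba}, \cite{ehv}. For the lifting problem it was used by Gruson and
Peskine \cite{gp}; see also \cite{cc}. The matrix of linear forms in the proof
of Cor.~\ref{C:hom} is the morphism $\mu$ of \cite{co}, and the case $e = 1$ of
the condition in that corollary appears in \cite{co}, too. The use of elements
of bounded degree in an ultraproduct goes back to van den Dries and Schmidt
\cite{ds}.

Our theorems do not list the exceptions, and in ranks 2 and 3 they are less
precise than the results quoted above. We compute a constant only in
Prop.~\ref{P:explicit}, and the proof of Thm.~\ref{T:main} is not effective. We
do not know whether the hypotheses (i)--(iii) can be omitted from
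Cor.~\ref{C:margin}.

\vskip2mm

\noindent
{\bf Notation.}\quad (i) The coordinates of $\p^N$ are $x_0,\ldots,x_N$, and
$x_0$ does not vanish identically on $X$. Sheaves are coherent, and $F_H$ is the
restriction of $F$ to $X \cap H$. A general hyperplane is one in a dense open
subset of $\p^{N\vee}$, which may depend on the sheaf.

(ii) Degrees are taken with respect to $\sco(1)$. Hence
$\mu(F(1)) = \mu(F) + \delta$, on $X$ as well as on its hyperplane sections. The
largest and the smallest slope in the Harder--Narasimhan filtration are denoted
by $\mu_{\max}$ and $\mu_{\min}$.

(iii) $F_\eta$ is the stalk of $F$ at the generic point. A subsheaf of a torsion
free sheaf is \emph{saturated} if the quotient is torsion free. It is then
determined by its generic stalk.

\section{Preliminaries}\label{S:prelim}

In this section we introduce the generic hyperplane section and the differential
operators acting on it. We prove two descent statements and collect the general
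facts about slopes that will be used later.

\begin{remark}\label{R:generic}
Let $h_0,\ldots,h_N$ be the coordinates of $\mathbb{A}^{N+1}$, let
$K := k(h_0,\ldots,h_N)$, and let $\oK$ be an algebraic closure of $K$. The
equation $h := \sum h_ix_i = 0$ defines a subvariety $I$ of
$X \times \mathbb{A}^{N+1}$, which is a vector bundle of rank $N$ over $X$. Let
$Y$ be the generic fibre of $I \ra \mathbb{A}^{N+1}$ and put
$\oY := Y \otimes_K \oK$. By Bertini's theorem, $\oY$ is a smooth connected
projective variety of dimension $n-1$ over $\oK$.

We write $F_Y$ and $F_\oY$ for the inverse images of a sheaf $F$ on $X$. The
morphisms $\oY \ra Y \ra X$ are flat and affine. Inverse image is therefore
exact, commutes with duals, and preserves torsion free and reflexive sheaves. By
the exact sequence
\begin{equation}\label{E:restriction}
0 \lra F(-1) \otimes_k K \overset{h}{\lra} F \otimes_k K \lra F_Y \lra 0\, ,
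\end{equation}
the Hilbert polynomial of $F_Y$ is $\chi(F(l)) - \chi(F(l-1))$. The sheaves $F$
and $F_Y$ have the same rank and the same degree.

The derivations $\partial_a := \partial/\partial h_a$ of $K$ extend uniquely to
$\oK$. The operators
\[
D_{ab} := x_a\partial_b - x_b\partial_a \colon F \otimes_k \oK \lra
F(1) \otimes_k \oK
\]
commute with multiplication by $h$, because $D_{ab}(h) = 0$. They induce
morphisms of sheaves of abelian groups $D_{ab} \colon F_\oY \ra F_\oY(1)$ and
$D_{ab} \colon F_Y \ra F_Y(1)$, which satisfy the Leibniz rule. We call a
subsheaf $G$ of $F_Y$ or of $F_\oY$ \emph{invariant} if
$D_{ab}(G) \subseteq G(1)$ for all $a$, $b$. For any subsheaf
$G \subseteq F_\oY$, the maps
\begin{equation}\label{E:theta}
\theta_{ab} \colon G \lra (F_\oY/G)(1)
\end{equation}
induced by the $D_{ab}$ are $\sco_\oY$-linear. They all vanish exactly when $G$
is invariant.
\end{remark}

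\begin{lemma}\label{L:descent}
Let $E$ be a torsion free sheaf on $X$.

\emph{(a)} Every invariant subsheaf $G$ of $E_Y$, saturated or not, is of the
form $E'_Y$ for a subsheaf $E'$ of $E$.

\emph{(b)} Every saturated invariant subsheaf $G$ of $E_\oY$ is of the form
$E'_\oY$ for a saturated subsheaf $E'$ of $E$.
\end{lemma}

\begin{proof}
(a) Let $\pi \colon Y \ra X$ be the projection and let $E'$ be the kernel of
$E \ra \pi_\ast(E_Y/G)$. Consider an affine open subset $U = \Spec R$ of $X$ on
which some $x_a$ does not vanish. Over $U$, the variety $I$ is the spectrum of
the polynomial ring $R[\mathbf{h}] := R[h_b : b \neq a]$, on which
$x_a^{-1}D_{ab}$ acts as the partial derivative with respect to $h_b$. The
scheme $\pi^{-1}(U)$ is the spectrum of a localization of $R[\mathbf{h}]$.

Let $M \subseteq E(U)[\mathbf{h}]$ be the inverse image of $G(\pi^{-1}(U))$. It
is an $R[\mathbf{h}]$-submodule, stable under partial derivatives, and its
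localization is $G(\pi^{-1}(U))$. Let $f = \sum m_\alpha\mathbf{h}^\alpha \in M$
and let $m_\alpha\mathbf{h}^\alpha$ be a term of maximal total degree. Then
$\partial^\alpha f = \alpha!\, m_\alpha$, so $m_\alpha \in M$. Subtracting this
term and repeating, one finds that all the coefficients of $f$ lie in
$M \cap E(U) = E'(U)$. Thus $M = E'(U)[\mathbf{h}]$, and $G = E'_Y$.

(b) The function field $\oK(\oY)$ is algebraic over $k(X)(h_1,\ldots,h_N)$, and
the $x_0^{-1}D_{0b}$ form a basis of its $k(X)$-derivations. Choose a basis of
$E_\eta$ over $k(X)$ and write a basis of $G_\eta$ in reduced row echelon form.
The derivative of a row lies in $G_\eta$ and has zeros in the pivot columns, so
it is zero. The entries of the matrix are therefore algebraic over $k(X)$.

Now $k(X)$ is algebraically closed in $\oK(\oY)$. \emph{Indeed}, let $L$ be a
finite extension of $k(X)$ and $X'$ the normalization of $X$ in $L$. The
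geometric generic hyperplane section of $X' \ra \p^N$ is irreducible, by
\cite[Thm.~6.3]{jo}. So the \'etale algebra $L \otimes_{k(X)} \oK(\oY)$ is a
field, and $L$ can be contained in $\oK(\oY)$ only if $L = k(X)$.

Consequently $G_\eta$ is spanned by a subspace of $E_\eta$, and one takes for
$E'$ the corresponding saturated subsheaf of $E$.
\end{proof}

The next lemma is a weak form of the Grauert--M\"ulich--Spindler theorem.

\begin{lemma}\label{L:gms}
If $E$ is a reflexive sheaf of rank $r$ on $X$ then
\[
\mu_{\max}(E_\oY) \leq \mu_{\max}(E) + (r-1)\delta\, ,\qquad
\mu_{\min}(E_\oY) \geq \mu_{\min}(E) - (r-1)\delta\, .
\]
\end{lemma}

\begin{proof}
Let $G$ be the first term of the Harder--Narasimhan filtration of $E_\oY$ after
which the slope drops by more than $\delta$, or $G := E_\oY$ if there is no such
term. The morphisms \eqref{E:theta} vanish for reasons of slope. By
Lemma~\ref{L:descent}(b), $G$ comes from a subsheaf of $E$, so
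$\mu(G) \leq \mu_{\max}(E)$. The choice of $G$ gives
$\mu_{\max}(E_\oY) \leq \mu(G) + (r-1)\delta$. The second inequality is the
first one for $E^\vee$.
\end{proof}

\begin{remark}\label{R:facts}
We shall use the following known results. They concern torsion free sheaves on a
fixed smooth polarized projective variety in characteristic 0.

(i) One has
$\mu_{\max}((E \otimes F)^{\vee\vee}) = \mu_{\max}(E) + \mu_{\max}(F)$, by
\cite[Thm.~3.1.4]{hl}. Hence $\mu_{\max}(\ext{\rho}E) \leq \rho\,\mu_{\max}(E)$,
and $\ext{\rho}E$ is semistable if $E$ is.

(ii) (Le Potier--Simpson) The number $\h^0(E)$ is bounded in terms of $\rk E$
and of an upper bound for $\mu_{\max}(E)$; see \cite[Thm.~3.3.1]{hl}.

(iii) (Grothendieck) The torsion free quotients of a fixed sheaf whose slopes
are bounded above form a bounded family, and the same is true over a base of
finite type; see \cite[Lemma~1.7.9]{hl} and the proof of
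\cite[Prop.~2.3.1]{hl}. In particular, let $E$ be reflexive on $X$ and let $t$
be given. Over a dense open subset of $\mathbb{A}^{N+1}$, the saturated
subsheaves of defect $\leq t$ of the sheaves $E_H$ are parametrized by a scheme
$\mathcal{Q}_t$ of finite type, which is open in a relative Quot scheme. It
follows that $E_H$ is (semi)stable for general $H$ if and only if $E_\oY$ is.

(iv) (Maruyama) Reflexive sheaves form a bounded family if $\mu_{\max}$ is
bounded above and if the three leading coefficients of their Hilbert polynomials
take only finitely many values; see \cite{ma2} and \cite[Thm.~4.4]{lan}.
\end{remark}

\section{The case of global sections}\label{S:sections}

\begin{proof}[Proof of Theorem~\ref{T:lifting}]
By generic flatness and base change, it suffices to find $B$ with
$\tH^0(B_Y) = \tH^0(E_Y)$. If $\tH^0(E_Y) = 0$ we take $B = 0$. Otherwise, by
Lemma~\ref{L:gms} and Remark~\ref{R:facts}(ii), the $K$-vector space
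$\tH^0(E_Y)$ is spanned by sections $s_1,\ldots,s_\nu$, where $\nu$ depends only
on $X$, $r$ and $m$. For $j \geq 0$, let $G_j$ be the subsheaf of $E_Y$
generated by the twisted sections
\[
D_{a_1b_1}\cdots D_{a_ib_i}(s_l) \in \tH^0(E_Y(i))\, ,\qquad
0 \leq i \leq j\, ,\quad 1 \leq l \leq \nu\, .
\]
These subsheaves form an increasing chain, and the Leibniz rule gives
\begin{equation}\label{E:chain}
D_{ab}(G_j) \subseteq G_{j+1}(1)\, .
\end{equation}
Moreover, $G_j$ is a quotient of the sheaf
$P_j := \bigoplus_{i=0}^j\sco_Y(-i)^{\oplus \nu(N+1)^{2i}}$, which does not
depend on $E$.

\vskip2mm

\noindent
{\bf Claim 1.}\quad \emph{For $j \geq r-1$ the sheaves $G_j$ all have the same
rank $\rho$, and}
\[
-\rho(r-1)\delta \leq \deg G_j \leq \rho m\, .
\]

\noindent
\emph{Indeed}, since $1 \leq \rk G_0 \leq \rk G_r \leq r$, there is an
$i \leq r-1$ with $\rk G_i = \rk G_{i+1} =: \rho$. By \eqref{E:chain}, the
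saturation $G^{\mathrm{sat}}$ of $G_i$ in $E_Y$ is invariant. It therefore
contains every $G_j$, and $\rk G_j = \rho$ for $j \geq i$. By
Lemma~\ref{L:descent}(a), $G^{\mathrm{sat}}$ comes from a subsheaf of $E$, so
$\deg G_j \leq \deg G^{\mathrm{sat}} \leq \rho m$. The lower bound holds because
$G_j$ contains $G_{r-1}$ and $G_{r-1}(r-1)$ is globally generated.

\vskip2mm

The integers $\deg G_j$, $j \geq r-1$, form a non-decreasing sequence. By
Claim~1 there is an index $j$ with
\begin{equation}\label{E:j}
r-1 \leq j \leq j_0 := r-1 + r\bigl(m + (r-1)\delta\bigr)
\end{equation}
and $\deg G_j = \deg G_{j+1}$. Put $G := G_j^{\vee\vee}$. It is a subsheaf of
$E_Y$, because $E_Y$ is reflexive.

\vskip2mm

\noindent
{\bf Claim 2.}\quad \emph{$G = B_Y$ for a reflexive subsheaf $B$ of $E$.}

\vskip2mm

\noindent
\emph{Indeed}, the sheaves $G_j$, $G_{j+1}$ and $G$ coincide outside a closed
subset of codimension at least 2. If $s$ is a local section of $G$, then
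\eqref{E:chain} shows that the section $D_{ab}(s)$ of $E_Y(1)$ lies in $G(1)$
outside this subset. As $G$ is reflexive, it lies in $G(1)$ everywhere. So $G$
is invariant, and $G = E'_Y$ for some $E' \subseteq E$ by
Lemma~\ref{L:descent}(a). The subsheaf $B := E'^{\vee\vee}$ of $E$ satisfies
$B_Y = G^{\vee\vee} = G$.

\vskip2mm

Since $G \supseteq G_0$, one has $\tH^0(B_Y) = \tH^0(E_Y)$. It remains to see
that $B$ stays in a bounded family as $E$ varies. The sheaves
$G_j \otimes_K \oK$ are torsion free quotients, of slope $\leq m$, of the
finitely many sheaves $P_j \otimes_K \oK$ with $j \leq j_0$. By
Remark~\ref{R:facts}(iii) they form a bounded family on $\oY$, and so do their
double duals. Thus only finitely many polynomials $\chi(B(l)) - \chi(B(l-1))$
occur. Such a polynomial determines $\chi(B(l))$ up to its constant term. As
$n \geq 3$, it determines the three leading coefficients. Finally,
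$\mu_{\max}(B) \leq \mu_{\max}(E) \leq m$, and Remark~\ref{R:facts}(iv) applies.
\end{proof}

\begin{corollary}\label{C:hom}
There is an integer $e_0 = e_0(X,r,m)$ such that, for every reflexive sheaf $E$
with $\rk E \leq r$ and $\mu_{\max}(E) \leq m$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tH^0(E_H) \neq 0$ for the general hyperplane $H$;
\item[(ii)] $\Hom(S^e\Omega , E) \neq 0$ for some $e$ with $0 \leq e \leq e_0$.
\end{enumerate}
If they hold then $\tH^0(E(e_0)) \neq 0$.
\end{corollary}

\begin{proof}
Let $J \subset X \times \p^{N\vee}$ be the incidence variety, with projections
$p$ and $q$. It is the bundle of lines in $\Omega$, so
\begin{equation}\label{E:incidence}
\Hom(S^e\Omega , E) \simeq \tH^0(J , p^\ast E \otimes q^\ast\sco(e))\, .
\end{equation}
A non-zero element of this space is non-zero on the general fibre of $q$. Hence
(ii) implies (i).

Assume (i) and let $B$ be as in Thm.~\ref{T:lifting}. If $\tH^0(B) \neq 0$ we
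take $e = 0$. If not, \eqref{E:restriction} shows that
\[
h \colon \tH^1(B(-1)) \otimes_k K \lra \tH^1(B) \otimes_k K
\]
is not injective. This map is given by a matrix of linear forms in
$h_0,\ldots,h_N$. Denote its rank by $e-1$, so that
\begin{equation}\label{E:e}
1 \leq e \leq \h^1(B(-1))\, .
\end{equation}
By Cramer's rule, the kernel contains a non-zero vector whose entries are forms
of degree $e-1$. This vector is a class in $\tH^1(B(-1) \boxtimes \sco(e-1))$
that is killed by $h$. The exact sequence
\[
0 \lra B(-1) \boxtimes \sco(e-1) \overset{h}{\lra} B \boxtimes \sco(e) \lra
p^\ast B \otimes q^\ast\sco(e) \lra 0
\]
lifts it to a non-zero section of
$p^\ast B \otimes q^\ast\sco(e) \subseteq p^\ast E \otimes q^\ast\sco(e)$. So
(ii) holds, with $e_0$ the maximum of $\h^1(B(-1))$ for $B \in \scb$.

The last assertion follows because $(S^e\Omega)(e)$ is globally generated.
\end{proof}

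On $\p^3$ it is easy to make this bound explicit.

\begin{proposition}\label{P:explicit}
The least possible value of $e_0(\p^3,r,0)$ lies between $r-1$ and $5r^9$.
\end{proposition}

\begin{proof}
The bundle $S^{r-1}\mathcal{N}$ is semistable of rank $r$ and slope 0. It has a
non-zero section on every plane, because $\mathcal{N}$ has one. By the
Borel--Weil theorem for $\mathrm{Sp}(4)$, $\tH^0((S^{r-1}\mathcal{N})(l)) = 0$
for $l < r-1$. This gives the lower bound.

For the upper bound we estimate the right hand side of \eqref{E:e}. The sheaf
$F := B_\oY$ is a vector bundle of rank $\rho \leq r$ on a projective plane. By
\eqref{E:j}, $F(j)$ is globally generated outside a finite set, for some
$j < r^2$. Put $d := c_1(F(j))$, so that $0 \leq d \leq r^3$. Then $\rho+1$
general sections generate $F(j)$ outside a finite set. Dualizing, one gets an
exact sequence
\[
0 \lra F^\vee(-j) \lra \sco^{\oplus \rho+1} \lra \sco(d)\, ,
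\]
whose last morphism is surjective outside a finite set. Hence
$\h^1(F^\vee(l-j)) \leq \h^0(\sco(l+d))$ for all $l$. The Koszul complex
\[
\cdots \lra \sco(-2d)^{\oplus\binom{\rho+1}{3}} \lra
\sco(-d)^{\oplus\binom{\rho+1}{2}} \lra F^\vee(-j) \lra 0
\]
is exact outside a finite set, so $\tH^1(F^\vee(l-j)) = 0$ for $l \geq 2d-2$. By
Serre duality, $\sum_l\h^1(F(l)) \leq \binom{3d}{3} \leq 5r^9$. As $B$ is
reflexive, $\tH^1(B(l)) = 0$ for $l \ll 0$. By \eqref{E:restriction},
$\h^1(B(l)) \leq \h^1(B(l-1)) + \h^1(F(l))$ for all $l$. Therefore
$\h^1(B(-1)) \leq 5r^9$.
\end{proof}

\begin{remark}\label{R:hypotheses}
Let $f \colon \p^3 \ra \p^3$ be a finite morphism given by forms of degree $d$.
Then $f^\ast\mathcal{N}$ is the cohomology sheaf of a monad
$\sco(-d) \ra \sco^{\oplus 4} \ra \sco(d)$, and
$\tH^0((f^\ast\mathcal{N})(l)) = 0$ for $l < d$. In positive characteristic one
can take for $f$ a power of the Frobenius morphism, and then $f^\ast\mathcal{N}$
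has a non-zero section on every plane. So Thm.~\ref{T:lifting} needs
characteristic 0.

It needs $n \geq 3$ as well. A stable rank 2 bundle on $\p^2$ with $c_1 = 0$ is
trivial on the general line, while its first twist with a non-zero section can
be arbitrarily large.
\end{remark}

\section{The case of semistability}\label{S:semistable}

\begin{proof}[Proof of Theorem~\ref{T:semistable}]
Put $e_1 := e_0(X,2^r,0)$. By \eqref{E:incidence}, a morphism as in the
statement gives a non-zero morphism $A_H \ra \ext{\rho}E_H$ for general $H$.
Then $\ext{\rho}E_H$ is not semistable, and neither is $E_H$, by
Remark~\ref{R:facts}(i).

Conversely, assume that $E_\oY$ is not semistable. Its Harder--Narasimhan
filtration is unique, hence defined over $K$. Let $G \subset E_Y$ be the first
term and $\rho$ its rank. Since $I$ is a vector bundle over the smooth variety
$X$, the map $\Pic X = \Pic I \ra \Pic Y$ is surjective. So $\det G \simeq A_Y$
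for a line bundle $A$ on $X$, and $\deg A = \deg G > \rho\,\mu(E)$. The
reflexive sheaf
\[
V := A^{-1} \otimes \ext{\rho}E
\]
is semistable, of negative slope and of rank $\leq 2^r$. The inclusion of $G$
defines a non-zero section $\gamma$ of $V_Y$.

\vskip2mm

\noindent
{\bf Claim.}\quad \emph{$\tH^0(V_Y) = K\gamma$.}

\vskip2mm

\noindent
\emph{Indeed}, outside a closed subset of codimension at least 2, both $G$ and
$E_Y/G$ are locally free. There, $V_Y/\sco_Y\gamma$ has a filtration with
quotients $\bigwedge^iG^\vee \otimes \bigwedge^i(E_Y/G)$, $i \geq 1$. By
Remark~\ref{R:facts}(i), the reflexive extension of such a quotient has
$\mu_{\max} \leq i\bigl(\mu_{\max}(E_Y/G) - \mu(G)\bigr) < 0$, so it has no
non-zero section.

\vskip2mm

By Cor.~\ref{C:hom} there is a non-zero morphism $S^e\Omega \ra V$ with
$e \leq e_1$, and $e \geq 1$ because $\tH^0(V) = 0$. This proves the criterion.

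Let $\sigma$ be the corresponding section of $p^\ast V \otimes q^\ast\sco(e)$ on
$J$. By the Claim, $\sigma$ is proportional to $\gamma$ at the generic point.
Its values are therefore decomposable $\rho$-vectors wherever $E$ is locally
free. Two general linear forms $\ell_0$, $\ell_1$ define a section
\[
s \colon x \longmapsto \bigl(x , [\ell_1(x)\ell_0 - \ell_0(x)\ell_1]\bigr)
\]
of $p$ outside the subset $\{\ell_0 = \ell_1 = 0\}$, which has codimension 2 in
$X$. One has $s^\ast q^\ast\sco(1) \simeq \sco_X(1)$. Such sections pass through
the general point of $J$, so $s^\ast\sigma \neq 0$. It extends to a non-zero
morphism $A(-e) \ra \ext{\rho}E$, decomposable at the generic point of $X$. This
morphism factors through $\det F$ for a saturated subsheaf $F \subset E$ of rank
$\rho$. Hence
$\deg F \geq \deg A - e\delta > \rho\,\mu(E) - e_1\delta$.
\end{proof}

\section{The case of stability}\label{S:stable}

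A subsheaf of $E_\oY$ of small defect need be neither unique nor defined over
$K$, so the argument of the previous section does not apply to it. Instead, we
study sequences of sheaves. Fix a non-principal ultrafilter on $\mathbb{N}$. A
property holds for \emph{almost all} $i$ if it holds on a member of the
ultrafilter, and sequences that agree for almost all $i$ are identified. The
letter $Z$ stands for either $X$ or $\oY$. We shall use the following
observation.
\begin{enumerate}
\item[($\ast$)] An effective divisor of degree $d$ on $Z$ is contained, with
multiplicities, in the divisor of a non-zero section of $\sco_Z(d)$.
\end{enumerate}
To see this, take the cone over each component with a general linear space as
vertex.

\begin{definition}\label{D:category}
Let $E$ be a reflexive sheaf on $Z$. The \emph{height} of $v \in E_\eta$ is the
least $d \geq 0$ such that $av$ is a global section of $E(d)$, for some non-zero
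$a \in \tH^0(\sco_Z(d))$. The height of a sum, or of a tensor product, is at
most the sum of the heights.

An \emph{object} of $\scc(Z)$ is a sequence $\bE = (E_i)$ of reflexive sheaves
on $Z$, all of the same rank, such that $\mu_{\max}(E_i)$ and $\mu_{\min}(E_i)$
are bounded. The zero sequence is allowed. The ultraproduct $\bE_\eta$ of the
stalks $E_{i,\eta}$ is a vector space of dimension $\rk E_i$ over the ultrapower
$\bK_Z$ of the function field of $Z$. Let $\Gamma(\bE) \subseteq \bE_\eta$
consist of the sequences of bounded height. For the constant sequence $\sco_Z$
one gets a subfield $L_Z := \Gamma(\sco_Z)$ of $\bK_Z$, and every $\Gamma(\bE)$
is an $L_Z$-vector space.

By Remark~\ref{R:facts}(i), the sheaves $\mathscr{H}om(E_i , F_i)$ attached to
two objects $\bE$, $\bF$ form an object. We define the morphisms of $\scc(Z)$ by
\[
\Hom(\bE , \bF) := \Gamma(\mathscr{H}om(\bE , \bF)) \subseteq
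\Hom_{\bK_Z}(\bE_\eta , \bF_\eta)\, .
\]
A morphism is thus a sequence of fractions $\phi_i/a_i$, with
$\phi_i \colon E_i \ra F_i(d)$ and $0 \neq a_i \in \tH^0(\sco_Z(d))$, where $d$
does not depend on $i$.
\end{definition}

\begin{lemma}\label{L:abelian}
\emph{(a)} The category $\scc(Z)$ is abelian, and the functor
$\bE \mapsto \bE_\eta$ is exact and faithful. In particular, every object has
finite length. The subobjects of $\bE$ are the sequences of saturated subsheaves
$G_i \subseteq E_i$ whose degrees are bounded below.

\emph{(b)} The map $\Gamma(\bE) \otimes_{L_Z} \bK_Z \ra \bE_\eta$ is injective.
In particular, $\Hom(\bE , \bF)$ has finite dimension over $L_Z$.
\end{lemma}

\begin{proof}
(a) Let $G_i \subseteq E_i$ be saturated, with $\deg G_i$ bounded below. Their
rank is the same for almost all $i$. Since
$\mu_{\max}(G_i) \leq \mu_{\max}(E_i)$ and
$\mu_{\min}(E_i/G_i) \geq \mu_{\min}(E_i)$, all the Harder--Narasimhan slopes of
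$G_i$ and of $E_i/G_i$ are bounded. So $\bG := (G_i)$ and
$\bE/\bG := ((E_i/G_i)^{\vee\vee})$ are objects. A morphism to $\bE$ that takes
its values in $\bG_\eta$ factors through $\bG$, because $G_i$ is saturated. A
morphism from $\bE$ that vanishes on $\bG_\eta$ factors through $\bE/\bG$,
because its target consists of reflexive sheaves.

Now let $(\phi_i/a_i) \colon \bE \ra \bF$ be a non-zero morphism. The slope of
the image of $\phi_i$ lies between $\mu_{\min}(E_i)$ and
$\mu_{\max}(F_i) + d\delta$. So the kernels of the $\phi_i$ and the saturations
of the images of $E_i(-d)$ in $F_i$ have bounded degrees. By the previous
paragraph, kernels and cokernels exist, and they are computed on generic stalks.

It remains to check that a morphism which is bijective on generic stalks is an
isomorphism. In this case the divisors $\{\det\phi_i = 0\}$ have bounded degree.
By ($\ast$) they are contained in the divisors of forms $b_i$ of bounded degree.
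Then $b_i\phi_i^{-1}$ is regular in codimension 1, hence everywhere. So the
inverses $a_i\phi_i^{-1}$ have bounded height.

(b) Let $v_1,\ldots,v_m \in \Gamma(\bE)$ be linearly independent over $\bK_Z$,
and suppose that $\sum\lambda_jv_j \in \Gamma(\bE)$, with $\lambda_j \in \bK_Z$.
We have to show that $\lambda_j \in L_Z$. Both $w := v_1\wedge\cdots\wedge v_m$
and $\lambda_jw$ have bounded height. After multiplication by a common form of
bounded degree $d$, their $i$th components become global sections of one and the
same saturated rank 1 subsheaf of $(\ext{m}E_i)(d)$. This subsheaf is a line
bundle of degree at most $m\,\mu_{\max}(E_i) + d\delta$. The $i$th component of
$\lambda_j$ is the ratio of these two sections, so its polar divisor has bounded
degree. One concludes by ($\ast$).
\end{proof}

By Lemma~\ref{L:gms}, $\bE \mapsto \bE_\oY := (E_{i,\oY})$ is a functor from
$\scc(X)$ to $\scc(\oY)$. It is exact and preserves ranks. It also makes $L_X$ a
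subfield of $L_\oY$. The lifting theorem takes the following form.

\begin{proposition}\label{P:hom}
For all objects $\bE$, $\bF$ of $\scc(X)$, restriction induces an isomorphism
\[
\Hom(\bE , \bF) \otimes_{L_X} L_\oY \overset{\sim}{\lra}
\Hom(\bE_\oY , \bF_\oY)\, .
\]
\end{proposition}

\begin{proof}
Put $\bV := \mathscr{H}om(\bE , \bF)$. By Lemma~\ref{L:abelian}(b), an
$L_X$-basis of $\Gamma(\bV)$ is linearly independent over $\bK_X$, hence over
$\bK_\oY$. This proves injectivity.

Let $v = (v_i) \in \Gamma(\bV_\oY)$. There are an integer $d$ and non-zero forms
$a_i$ on $\oY$ with $a_iv_i \in \tH^0(V_i(d)_\oY)$. The sheaves $V_i(d)$ have
fixed rank and bounded $\mu_{\max}$. By Thm.~\ref{T:lifting} and its proof, they
have subsheaves $B_i$, all in one bounded family, with
$a_iv_i \in \tH^0(B_{i,\oY})$. Choose $c \geq 0$ such that every $B_i(c)$ is
globally generated. Then $B_i(-d)_\eta$ has a basis consisting of vectors
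$s/x_0^{c+d}$, with $s \in \tH^0(B_i(c)) \subseteq \tH^0(V_i(c+d))$. These
vectors have height $\leq c+d$. Consequently $v$ lies in the $\bK_\oY$-span of
$\Gamma(\bV)$. By Lemma~\ref{L:abelian}(b), applied on $\oY$, it lies in the
$L_\oY$-span.
\end{proof}

\begin{proposition}\label{P:simple}
If $\bS$ is a simple object of $\scc(X)$ then $\bS_\oY \simeq \bT^{\oplus m}$,
for a simple object $\bT$ of $\scc(\oY)$. If $\End(\bS)$ is commutative then
$m = 1$.
\end{proposition}

\begin{proof}
Let $\bT$ be a simple subobject of $\bS_\oY$.

\vskip2mm

\noindent
{\bf Claim.}\quad \emph{Every composition factor of $\bS_\oY$ is isomorphic to
$\bT$.}

\vskip2mm

\noindent
\emph{Indeed}, let $\bG = (G_i)$ be the largest subobject of $\bS_\oY$ whose
composition factors are all isomorphic to $\bT$. By maximality,
$\Hom(\bG , \bS_\oY/\bG) = 0$. The fractions $\theta_{ab}/x_0$ obtained from
\eqref{E:theta} have height $\leq 1$, so they belong to this space. Hence $G_i$
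is invariant for almost all $i$. By Lemma~\ref{L:descent}(b), it comes from a
saturated subsheaf of $S_i$, of the same degree. These subsheaves form a
non-zero subobject of $\bS$, which must be $\bS$ itself. So $\bG = \bS_\oY$.

\vskip2mm

The ring $\End(\bS)$ is a finite dimensional division algebra over the field
$L_X$, which has characteristic 0. By Prop.~\ref{P:hom}, the algebra
$\End(\bS_\oY) = \End(\bS) \otimes_{L_X} L_\oY$ is therefore semisimple. A
decomposition of the identity into primitive orthogonal idempotents writes
$\bS_\oY$ as a direct sum of objects $\bU$ whose endomorphism rings are division
algebras. By the Claim, there are an epimorphism $\bU \ra \bT$ and a
monomorphism $\bT \ra \bU$. Their composite is a non-zero endomorphism of $\bU$,
hence invertible, and so $\bU \simeq \bT$. Thus $\bS_\oY \simeq \bT^{\oplus m}$.
If $m \geq 2$ then $\End(\bS_\oY)$ is not commutative, and neither is
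$\End(\bS)$.
\end{proof}

\begin{theorem}\label{T:structure}
Let $\bE$ be an object of $\scc(X)$. Every subobject of $\bE_\oY$ is the
restriction of a subobject of $\bE$, unless $\bE$ has a subquotient of one of
the following forms:
\begin{enumerate}
\item[(i)] $\bS \oplus \bS$, with $\bS$ simple;
\item[(ii)] a simple object whose algebra of endomorphisms is not commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\bE$ has no such subquotient. We use induction on its length. By
Prop.~\ref{P:simple}, a composition series of $\bE$ restricts to a composition
series of $\bE_\oY$. Let $\bG$ be a non-zero subobject of $\bE_\oY$ and $\bT$ a
simple subobject of $\bG$. By the Jordan--H\"older theorem,
$\bT \simeq \bS_\oY$ for a composition factor $\bS$ of $\bE$.

Let $\bQ \subseteq \bE$ be the sum of the images of all the morphisms
$\bS \ra \bE$. By Prop.~\ref{P:hom}, the inclusion
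$\bS_\oY \simeq \bT \subseteq \bE_\oY$ is an $L_\oY$-linear combination of
restrictions of such morphisms. So $\bT \subseteq \bQ_\oY$. Now $\bQ$ is a
direct sum of copies of $\bS$, and since (i) is excluded there is only one copy.
Hence $\bT = \bQ_\oY$. The induction hypothesis, applied to $\bE/\bQ$ and
$\bG/\bT$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Consider the following property of $E$:
\begin{enumerate}
\item[($1'$)] every saturated subsheaf of $E_\oY$ of defect $\leq t$ is the
inverse image of a saturated subsheaf of $E$.
\end{enumerate}
It implies (1). \emph{Indeed}, if ($1'$) holds then all the $\oK$-points of the
generic fibre of the scheme $\mathcal{Q}_t$ from Remark~\ref{R:facts}(iii) are
$K$-rational. As $K$ is not algebraically closed, Noether normalization shows
that this fibre is finite. Its points come from finitely many saturated
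subsheaves of $E$. Over a smaller dense open subset of $\mathbb{A}^{N+1}$, the
scheme $\mathcal{Q}_t$ is the union of the sections defined by these subsheaves.

Suppose now that no $C$ has the required property. Then for each $i$ there is a
semistable reflexive sheaf $E_i$ of rank $r$ that satisfies neither ($1'$) nor
(2) with $C = i$. Both properties are unaffected by twisting, so we can assume
that $0 \leq \mu(E_i) < \delta$. Then $\bE := (E_i)$ is an object of $\scc(X)$.
Choose saturated subsheaves $G_i \subset E_{i,\oY}$ that violate ($1'$). They
form a subobject of $\bE_\oY$ which is not the restriction of a subobject of
$\bE$.

By Thm.~\ref{T:structure}, there are subobjects
$\bE' \subset \bE'' \subseteq \bE$ such that $\End(\bE''/\bE')$ is not
commutative. The defects of $E_i'$ and $E_i''$ are bounded. Put
$Q_i := (E_i''/E_i')^{\vee\vee}$. Clearing the denominators of two non-commuting
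endomorphisms, one gets an integer $d$ and morphisms
$\phi_i , \psi_i \colon Q_i \ra Q_i(d)$ that fail to commute for almost all $i$.
For $i \geq d$ the same is true of $x_0^{i-d}\phi_i$ and $x_0^{i-d}\psi_i$. As
the ultrafilter is not principal, $E_i$ satisfies (2) with $C = i$ for almost
all $i$. This is a \emph{contradiction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:margin}]
We can assume that $r \geq 2$. If $C \geq e_1\delta$ then $E_H$ is semistable by
Thm.~\ref{T:semistable}, and this settles case (ii) as well.

Assume also that $C \geq C(X,r,0)$. In property (2) of Thm.~\ref{T:main} one
must then have $E' = 0$ and $E'' = E$. Multiplying by a power of $x_0$, one
would get two non-commuting morphisms $E \ra E(C)$. So property (1) holds in
case (i).

Finally, suppose that no $C$ works in case (iii). Then there are sheaves $E_i$
with $0 \leq \mu(E_i) < 1$ that satisfy the hypothesis with $C = i$ and for
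which $E_{i,\oY}$ is not stable. The object $\bE = (E_i)$ is simple, while
$\bE_\oY$ is not. By Prop.~\ref{P:simple}, $\bE_\oY \simeq \bT^{\oplus m}$ with
$m \geq 2$. As $r$ is prime, $\bT$ has rank 1. Since $\oY$ is a projective
space, $\bT$ is a sequence of line bundles $\sco(d_i)$ with $d_i$ bounded, so
$\Gamma(\bE_\oY) \neq 0$. By Prop.~\ref{P:hom}, there is a non-zero morphism
$\sco_X \ra \bE$. This \emph{contradicts} the simplicity of $\bE$.
\end{proof}

\begin{remark}\label{R:tensor}
In Thm.~\ref{T:known}, every exception, or its dual, contains a non-zero member
of a fixed bounded family. This is no longer true in rank 4. With the notation
of Remark~\ref{R:hypotheses}, let $S := f^\ast\mathcal{N}$ with $d \geq 2$. It
is a stable rank 2 bundle on $\p^3$ with $c_1 = 0$ and $c_2 = d^2$. The bundle
$E := S \otimes \mathcal{N}$ is polystable, by \cite[Thm.~3.2.11]{hl}, and
\[
E^\vee \otimes E \simeq (\sco \oplus S^2S) \otimes
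(\sco \oplus S^2\mathcal{N})\, .
\]
The bundle $S^2\mathcal{N}$ is stable and $S^2S$ is semistable, of the same rank
and slope. A non-zero morphism from the first to the second would be an
isomorphism, but their second Chern classes are $4$ and $4d^2$. So $E$ has only
scalar endomorphisms, and it is stable.

For every plane $H$, the section of $\mathcal{N}_H$ embeds $S_H$ into $E_H$, so
$E_H$ is not stable. On the other hand, $\mathcal{N}$ embeds into
$\sco(1)^{\oplus 5}$, and therefore $\tH^0(E(l)) = 0$ for $l < d-1$. For large
$d$, the self-dual bundle $E$ thus contains no non-zero member of a given
bounded family. It has property (2) of Thm.~\ref{T:main} with $Q = E$ and
$C = 2$, the two morphisms coming from the factor $\mathcal{N}$.
\end{remark}

\end{document}
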